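\documentclass[pra,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Persistent currents beyond the Landau criterion in mixtures of Bose gases on a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the metastable mean-field states of a two-component Bose gas on a ring, for equal masses and couplings, and obtain the exact critical coupling for each winding number $n$. For $n\ge2$ a current can outlive the Landau instability of the uniform flow, because the minority species gathers into a stationary solitary wave. The largest minority fraction that the current tolerates is then asymptotically $1/(2\pi n)$, instead of the accepted value $1/(4n^2)$.
\end{abstract}
\maketitle

{\it Introduction.}
A superfluid on a ring carries a persistent current when its lowest energy, as a function of the angular momentum, has a local minimum away from zero \cite{Bloch}. A second species opens a new route for the decay of the current, and experiments show that the outcome depends on the relative populations \cite{Beattie}.

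Smyrnakis {\it et al.} \cite{S09} studied this problem for a mixture with coupling $\gamma$ and minority fraction $x_B$. They found the critical coupling for one quantum of circulation, and argued that any admixture destroys the higher currents. The latter conclusion was revised in Refs.~\cite{AWZ,WZ}. Wu and Zaremba \cite{WZ} found that a uniform flow of the majority with winding number $n$, through a minority at rest, is persistent above the coupling
\begin{equation}
\gamma_n^L=\frac{4n^2-1}{2(1-4n^2x_B)},
\label{landau}
\end{equation}
with $\gamma_n^L=\infty$ for $x_B\ge1/(4n^2)$. This is Landau's criterion for the uniform state. It was rederived in Ref.~\cite{S14}, and the analysis of uniform states has since been extended to unequal couplings \cite{W15,Tang}. To our knowledge, Eq.~(\ref{landau}) is the best available result.

Here we derive a necessary and sufficient condition, Eq.~(\ref{main}), with no ansatz for the order parameters. It agrees with Ref.~\cite{S09} for $n=1$. For every $n\ge2$ it yields currents that Eq.~(\ref{landau}) misses, and at strong coupling it raises the number of currents in each direction from about $1/(2\sqrt{x_B})$ to about $1/(2\pi x_B)$. We also prove that the gas has no other metastable states.

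The elliptic solutions that carry the new currents are known \cite{PP,S13,WZ}; what we establish is their metastability and the completeness of the list. The general idea that a flow may survive above the Landau velocity by becoming inhomogeneous appears, for other systems, in Refs.~\cite{Pit,BP}.

{\it Model.}
We consider $Nx_A$ bosons of species $A$ and $Nx_B$ of species $B$, with $x_A+x_B=1$ and $0<x_B\le1/2$. For atoms of mass $M$ on a ring of radius $R$, in units of $\hbar^2/(2MR^2)$,
\begin{equation}
H=-\sum_i\partial_{\theta_i}^2+\frac{2\pi\gamma}{N}\sum_{i<j}\delta(\theta_i-\theta_j),
\end{equation}
where $\gamma>0$. Let $\langle\cdot\rangle$ be the average over the ring. The order parameters $\psi_k$, $k=A,B$, have densities $\rho_k=|\psi_k|^2$ with $\langle\rho_k\rangle=x_k$, and $\rho=\rho_A+\rho_B$. The mean-field energy per atom is
\begin{equation}
{\cal E}=\left\langle|\psi_A'|^2+|\psi_B'|^2+\gamma\rho^2/2\right\rangle .
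\end{equation}
The angular momentum per atom is $l=l_A+l_B$, with $l_k=\langle{\rm Im}\,\psi_k^*\psi_k'\rangle$. The dispersion relation $E(l)$ is the minimum of ${\cal E}$ at fixed $l$, and the minimizers are the yrast states.

We call a state {\it metastable} if it is a local minimizer of ${\cal E}$ in $H^1$ at fixed populations, other than the uniform ground state. The angular momentum is not constrained in this definition. An yrast state at a local minimum $l\ne0$ of $E(l)$ is metastable, since $l$ depends continuously on the state. The converse will be part of our result. States are counted up to rotations, constant phases, and reversal of the flow.

{\it A lower bound on the dispersion relation.}
For any real $l$ we define
\begin{equation}
{\cal F}_l={\cal E}+(l-l_A)^2/x_B,\qquad F(l)=\min{\cal F}_l,
\end{equation}
where only the populations are fixed. The minima defining $E$ and $F$ are attained, because ${\cal E}$ is coercive and weakly lower semicontinuous in $H^1$, and the $l_k$ are weakly continuous. The Cauchy--Schwarz inequality gives $\langle|\psi_B'|^2\rangle\ge\langle(|\psi_B|')^2\rangle+l_B^2/x_B$. Replacing $\psi_B$ by $|\psi_B|$, we find
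\begin{equation}
E(l)\ge F(l).
\label{bound}
\end{equation}
We may also take $\psi_B\ge0$ in a minimizer of ${\cal F}_l$.

We analyze these minimizers and the metastable states together. For the former put $v=(l-l_A)/x_B$, and for the latter $v=0$. In both cases $\chi_A=e^{-iv\theta}\psi_A$ and $\chi_B=\psi_B$ are smooth solutions of
\begin{equation}
{\cal H}\chi_k=\mu_k\chi_k,\quad {\cal H}=-\partial_\theta^2+V,\quad V=\gamma\rho .
\end{equation}
For any solution of ${\cal H}\chi=\lambda\chi$ the current $J={\rm Im}\,\chi^*\chi'$ is constant, and $g=|\chi|^2$ obeys
\begin{align}
g'''&=4(V-\lambda)g'+2V'g,\label{third}\\
J^2&=gg''/2-g'^2/4+(\lambda-V)g^2.\label{current}
\end{align}

A variation $\eta_k$ of $\chi_k$ changes the density by $\delta\rho_k=2{\rm Re}\,\chi_k^*\eta_k$. It is admissible if both $\langle\delta\rho_k\rangle$ vanish. When the first-order change $\delta l_A$ also vanishes, both problems have the second variation
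\begin{equation}
Q=\sum_k\langle|\eta_k'|^2+(V-\mu_k)|\eta_k|^2\rangle+\frac\gamma2\langle(\delta\rho)^2\rangle\ge0 .
\end{equation}
For metastable states the condition on $\delta l_A$ is not needed. If such a variation has $Q=0$, it minimizes the second variation. It then solves $({\cal H}-\mu_k)\eta_k+\gamma\,\delta\rho\,\chi_k=\nu_k\chi_k$ on the whole ring, with constant multipliers $\nu_k$. In particular, it cannot have a kink.

{\it Closing of the higher gaps.}
We use two facts about Hill's operator \cite{MW}. The edges of its $j$th gap have real periodic or antiperiodic eigenfunctions with $j$ simple zeros per period. At an edge of an open gap, and at the lowest eigenvalue $\lambda_0$, every solution independent of the eigenfunction grows linearly.

We now show that all gaps of ${\cal H}$ with $j\ge2$ are closed. The proof applies Jacobi's conjugate-point argument to the isospectral deformations generated by squared eigenfunctions \cite{MvM}.

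Suppose that such a gap is open, with edges $\lambda_1\ne\lambda_2$ and eigenfunctions $f_1,f_2$. These have no common zero, since otherwise they would be two eigenfunctions of one Dirichlet problem with the same number of nodes. Let $I_i$ be an arc between consecutive zeros of $f_i$. As $j\ge2$, the four endpoints are distinct.

If some $\mu_k$ equals $\lambda_i$, then $\chi_k\propto f_i$. Take $\eta_k=i\chi_k$ on $I_i$, with no variation elsewhere or in the other species. This has $\delta\rho_k=\delta l_A=Q=0$ and has kinks, which is impossible.

Otherwise we define $h_i=f_i^2$ and
\begin{equation}
g_i=2+\gamma\sum_k\frac{\rho_k}{\lambda_i-\mu_k}.
\end{equation}
Equation (\ref{third}) for the $\rho_k$, together with $V=\gamma\rho$, shows that $g_i$ solves Eq.~(\ref{third}) with $\lambda=\lambda_i$. The solutions of that equation are spanned by products of solutions of ${\cal H}f=\lambda_if$. Since $g_i$ is periodic, it is a multiple of $h_i$.

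Consider the two variations
\begin{equation}
\eta_k^{(i)}=\frac{h_i\chi_k'-h_i'\chi_k/2}{\lambda_i-\mu_k}\quad\text{on }I_i,
\end{equation}
extended by zero. They leave the currents unchanged to first order, and on $I_i$
\begin{equation}
\delta\rho_k^{(i)}=\frac{h_i\rho_k'-h_i'\rho_k}{\lambda_i-\mu_k},\qquad\gamma\,\delta\rho^{(i)}=2h_i' .
\label{drho}
\end{equation}
Equation (\ref{third}) for $h_i$ gives $({\cal H}-\mu_k)\eta_k^{(i)}=-2h_i'\chi_k=-\gamma\,\delta\rho^{(i)}\chi_k$ there. Integration by parts therefore reduces $Q$ to boundary terms. At the ends of $I_i$,
\begin{equation}
\eta_k^{(i)}=0,\qquad\partial_\theta\eta_k^{(i)}=-\frac{f_i'^2\chi_k}{\lambda_i-\mu_k},
\end{equation}
so $Q(\eta^{(i)})=0$. The kinks are present, because $g_i=0$ prevents both $\chi_k$ from vanishing.

The cross term of $Q$ is a combination of the values of $\sum_k\delta\rho_k^{(2)}/(\lambda_1-\mu_k)$ at the ends of $I_1$. This sum is zero outside $I_2$. Inside $I_2$, partial fractions give
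\begin{equation}
\gamma\sum_k\frac{\delta\rho_k^{(2)}}{\lambda_1-\mu_k}=\frac{h_2g_1'-h_2'g_1}{\lambda_2-\lambda_1},
\end{equation}
which vanishes at the zeros of $f_1$. Thus $Q=0$ on the real span of $\eta^{(1)}$ and $\eta^{(2)}$.

By Eq.~(\ref{drho}), $\langle\delta\rho\rangle=0$ on this span, so admissibility is a single linear condition. Some nonzero combination satisfies it. This combination has $\delta l_A=v\langle\delta\rho_A\rangle=0$ and has a kink, which is the required contradiction.

{\it Plane waves and solitary waves.}
A real periodic potential with no open gap is constant \cite{Borg}. If it has exactly one, it satisfies $V''=3V^2+c_1V+c_2$ for some constants \cite{Hoch}. The nonconstant periodic solutions of this equation are cnoidal waves, and a wave of minimal period $2\pi/j$ opens the $j$th gap. Hence, after a rotation,
\begin{equation}
V=\lambda_0+a^2+b^2-2y,\qquad y=a^2{\rm dn}^2(a\theta|m),
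\end{equation}
with $0\le m<1$, $a={\bf K}/\pi$ and $b=a\sqrt{1-m}$. Here ${\bf K}(m)$ and ${\bf E}(m)$ denote the complete elliptic integrals. The functions dn, cn and sn have the energies $\lambda_0$, $\lambda_0+b^2$ and $\lambda_0+a^2$. We note that
\begin{gather}
y'^2=-4P(y),\qquad P(t)=t(t-a^2)(t-b^2),\\
z\equiv\langle y\rangle={\bf KE}/\pi^2,\qquad a/\pi\le z\le a/2 .
\label{z}
\end{gather}

Both densities are affine functions of $y$. For $\mu_A\ne\mu_B$ this follows from $\gamma\sum_k\rho_k'=V'$ and $4\gamma\sum_k\mu_k\rho_k'=6VV'-V'''=-c_1V'$. For $\mu_A=\mu_B=\lambda_0$ both are proportional to $y$.

The case $\mu_A=\mu_B>\lambda_0$ does not occur. For a minimizer of ${\cal F}_l$ it contradicts $\psi_B\ge0$. For a metastable state, the real four-vector $(\psi_A,\psi_B)$ would solve a scalar second-order equation and so remain in a fixed plane. A constant normal to that plane, multiplied by $\sqrt y$, would be admissible, with $\delta\rho=0$ and $Q<0$.

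For $m=0$ the order parameters are plane waves, with winding numbers $n_k$. In a metastable state one $n_k$ vanishes. Otherwise $\eta_k=\pm\psi_ke^{-i\theta\,{\rm sgn}\,n_k}/x_k$, with opposite signs for the two species, would give $\delta\rho=0$ and $Q=\sum_k(1-2|n_k|)/x_k<0$. We label the species at rest by $B$, and check below that it is the minority.

Write $\chi_A=\sqrt{x_A}e^{i\kappa\theta}$, and set $r_0=2\gamma x_A/(1+2\gamma x_B)$. The variation $\eta_A=\chi_A(\cos\theta-2i\kappa\sin\theta)$, $\eta_B=-r_0\chi_B\cos\theta$ has $\delta l_A=0$ and $2Q=x_A(1+r_0-4\kappa^2)$. Both problems thus require
\begin{equation}
|\kappa|\le\kappa_0\equiv\tfrac12\sqrt{1+r_0}.
\end{equation}
For an integer $\kappa=n\ge1$ this reads $\gamma\ge\gamma_n^L$, and it implies $x_B<1/4$.

For $m>0$, Eq.~(\ref{third}) rules out a constant density, so $\rho_k\propto t_k-y$. The same equation gives $\mu_k=\lambda_0+t_k$. Positivity requires either $t_k\ge a^2$ (a gray wave) or $t_k\le b^2$ (a bright wave). At least one wave is gray, since $\rho$ decreases with $y$.

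A metastable state cannot have two gray waves, because a small relative rotation would lower $\langle\rho_A\rho_B\rangle$. Its bright wave has $t_k=0$, because $\lambda_0$ is the only periodic eigenvalue not exceeding $\lambda_0+b^2$. We again label this species by $B$. For a minimizer of ${\cal F}_l$, $t_B=0$ follows from $\psi_B\ge0$. With $t=t_A\ge a^2$ and $w=t-z$ we then have
\begin{equation}
\rho_A=x_A\frac{t-y}{w},\qquad\rho_B=x_B\frac yz,
\label{dens}
\end{equation}
and $V=\gamma\rho$ requires
\begin{equation}
\frac{x_A}{w}-\frac{x_B}{z}=\frac2\gamma .
\label{self}
\end{equation}

If $t=a^2$, then $\chi_A\propto{\rm sn}(a\theta|m)$ is antiperiodic. This is possible only for a minimizer of ${\cal F}_l$ with $l=v$ half an odd integer, a case that we shall not need. For $t>a^2$, Eq.~(\ref{current}) gives $J_A=\pm x_A\sqrt P/w$, where $P=P(t)$. For the upper sign, the phase of $\chi_A$ advances around the ring by $2\pi\kappa$, with
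\begin{equation}
\kappa(t,m)=\sqrt P\,\langle(t-y)^{-1}\rangle .
\label{kappa}
\end{equation}

Averaging the identity
\[
\left(\frac{y'}{t-y}\right)'=\frac{2\partial_tP}{t-y}-\frac{4P}{(t-y)^2}-2(t-y)
\]
gives $\partial_t\kappa=w/(2\sqrt P)$. Expanding $y$ about its maximum gives $\kappa\to1/2$ as $t\to a^2$. Therefore
\begin{equation}
\kappa(t,m)=\frac12+\int_{a^2}^t\frac{(s-z)\,ds}{2\sqrt{P(s)}} .
\label{kint}
\end{equation}
At $m=0$ both expressions equal $\sqrt t$. Since $y,z\ge b^2$, they imply $\sqrt{t-a^2}<\kappa\le1/2+\sqrt{t-a^2}$. For each integer $n\ge1$ the equation $\kappa=n$ thus has a unique root $t_n(m)$, and
\begin{equation}
a^2+(n-1/2)^2\le t_n<a^2+n^2 .
\label{tn}
\end{equation}
A metastable solitary wave has $t=t_n$ for some $n$. Equations (\ref{z}), (\ref{self}) and (\ref{tn}) give $x_B<z/t_n\le1/2$, so the species at rest is again the minority.

{\it Rotational properties of the branch.}
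At fixed $\gamma$ and $x_B$, Eq.~(\ref{self}) determines $t$ as a function of $m$. Along this branch we define
\begin{equation}
p=\kappa-x_A\sqrt P/w .
\end{equation}
If $\psi_A$ has winding number $n$, then $v=n-\kappa$ and $l_A=x_Av+J_A$, so that
\begin{equation}
l=l_A+x_Bv=n-p .
\label{lp}
\end{equation}
We show that $p$ increases along the branch, while $\kappa$ has a single maximum.

Let us introduce
\begin{gather*}
\tau=a^2+b^2-2z,\qquad C=z^2-a^2b^2,\\
D=(a^2-z)(z-b^2)=C+z\tau,\qquad\zeta=C/(2D).
\end{gather*}
For $m>0$ we have $D>0$. Also $C>0$, because $y(\theta)y(\theta+\pi)=a^2b^2$. The standard derivatives of ${\bf K}$ and ${\bf E}$ give
\[
\frac{d\tau}{dm}=\frac{D}{mb^2},\quad\frac{dz}{dm}=\frac{C}{2mb^2},\quad\frac{d(a^2b^2)}{dm}=-\frac{a^2\tau}{m}.
\]
Thus $\tau$ increases from zero, and $0<\zeta<1/2$. We use $\tau$ as the parameter and denote its derivatives by dots:
\begin{equation}
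\dot z=\zeta,\quad\dot C=z-2\tau\zeta,\quad\dot D=2z-\tau\zeta .
\label{dots}
\end{equation}

As $m\to0$, $C\simeq m^2/128$ and $D\simeq m^2/64$, so $\zeta\to1/4$. Moreover, $\zeta$ decreases strictly. To see this, put $W=2D\dot\zeta=z(1-4\zeta)-2\tau\zeta(1-\zeta)$. Then
\[
\dot W=-\zeta(1+2\zeta)-W[2z+\tau(1-2\zeta)]/D,
\]
which is negative wherever $W\ge0$. If $W\ge0$ at some $\tau>0$, then $W$ would be positive and growing as $\tau$ decreased to zero. This contradicts $W\to0$.

Next we write $P=t(w^2-\tau w-D)$. At fixed $t$, Eq.~(\ref{dots}) gives $\partial_\tau P=t[2\zeta(\tau-w)-t-z]$, and hence
\[
\partial_\tau\frac{w}{\sqrt P}=\frac{t(t^2-a^2b^2)}{2P^{3/2}}=-\partial_t\frac{t}{\sqrt P}.
\]
It follows that $\partial_\tau\kappa=-t/(2\sqrt P)$. The integration constant is zero, since Eq.~(\ref{kappa}) gives $\partial_\tau\kappa=O(t^{-1/2})$ at large $t$. The total derivatives along the branch are therefore
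\begin{align}
2\sqrt P\,\dot\kappa&=w(\dot w+\zeta)-t,\label{kd}\\
2\sqrt P\,\frac{d}{d\tau}\frac{\sqrt P}{w}&=w(\dot w+\zeta)-t-\frac{2zt+\zeta C}{w}\nonumber\\
&\quad+\dot w\,\frac{2Dt-Cw}{w^2}.
\end{align}
Equation (\ref{self}) gives $x_A\dot w=x_B\zeta w^2/z^2>0$ and $x_Az/w=x_B+2z/\gamma$. With these, we obtain a sum of positive terms,
\begin{align}
2\sqrt P\,\dot p={}&t\left(\frac{x_Ba^2b^2}{z^2}+\frac{4z}{\gamma}\right)+x_Bw(\dot w+\zeta)\nonumber\\
&+\zeta C\left(\frac{x_A}{w}+\frac{x_Bw}{z^2}\right)>0 .
\label{pd}
\end{align}

The condition $t>a^2$ holds at $m=0$, where $\kappa=\kappa_0$ and $p=x_B\kappa_0$. It fails near $m=1$, since $t<z/x_B\le a/(2x_B)$. Whenever $t\to a^2$, both $\kappa$ and $p$ tend to $1/2$. By Eq.~(\ref{pd}), no interval of allowed $m$ can have two such ends. The branch is thus a single interval, on which $p$ rises from $x_B\kappa_0$ to $1/2$.

The plane waves with $0\le\kappa\le\kappa_0$ also obey Eq.~(\ref{lp}), with $p=x_B\kappa$. Adding them, we obtain a continuous function $\kappa(p)$ on $0\le p<1/2$. For each winding number $n$ we obtain a continuous family of states $\Psi_{n,p}$.

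Finally, let $r=w/z=x_A/(x_B+2z/\gamma)$, which decreases from $r_0$. Equation (\ref{kd}) becomes
\begin{equation}
\frac{2\sqrt P}{t}\,\dot\kappa=\zeta\,\frac{r}{1+r}\left(1+\frac{x_B}{x_A}r^2\right)-1 .
\label{uni}
\end{equation}
The right side decreases strictly. Hence $\kappa(p)$ rises strictly from zero to a maximum $\kappa_{\rm cr}\ge\kappa_0$, and then falls strictly to $1/2$. Letting $m\to0$ in Eq.~(\ref{uni}), we find that $\kappa_{\rm cr}>\kappa_0$ exactly when
\begin{equation}
x_Br_0^3>x_A(3r_0+4).
\label{tri}
\end{equation}

{\it Persistent currents.}
Take $l=n-p$ with $0<p<1/2$. A minimizer of ${\cal F}_l$ exists, and we have shown that it is some $\Psi_{n',p'}$ or its complex conjugate. Equation (\ref{lp}) then reads $l=\pm(n'-p')$, which forces the upper sign, $n'=n$ and $p'=p$. Thus $\Psi_{n,p}$ is the global minimizer, and
\begin{equation}
{\cal E}[\Psi_{n,p}]=F(n-p)-x_B[n-\kappa(p)]^2 .
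\label{EF}
\end{equation}
Using it as a trial state at $\tilde l$ gives $F(\tilde l)\le F(l)+2v(\tilde l-l)+(\tilde l-l)^2/x_B$. Exchanging $l$ and $\tilde l$, and using the continuity of $v$, we obtain
\begin{equation}
dF/dl=2[n-\kappa(n-l)] .
\label{slope}
\end{equation}

By the classification above, a metastable state must be some $\Psi_{n,p}$ with $\kappa(p)=n\ge1$. There are three cases.

If $n>\kappa_{\rm cr}$, there is no such state.

If $n=\kappa_{\rm cr}$, there is one root $p$. Beyond it $F(n-p)$ decreases with $p$, so Eq.~(\ref{EF}) gives arbitrarily close states of lower energy. The root is not metastable.

If $n<\kappa_{\rm cr}$, there are two roots $p_1<p_2$. The same argument excludes $p_2$. At $l_n=n-p_1$, Eq.~(\ref{slope}) shows that $F$ has a strict local minimum. The state $\Psi_{n,p_1}$ has $v=0$, angular momentum $l_n$ and energy $F(l_n)$. By Eq.~(\ref{bound}) it is an yrast state, and $E(l)$ has a strict local minimum at $l_n$.

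The inequality $n<\kappa_{\rm cr}$ means that the solution $t$ of Eq.~(\ref{self}) exceeds $t_n(m)$ for some $m$. This gives our main result. {\it A metastable state with winding number $n\ge1$ exists if and only if $\gamma>\gamma_n$, where}
\begin{equation}
\boxed{\ \frac{2}{\gamma_n}=\sup_{0\le m<1}\left[\frac{x_A}{t_n(m)-z(m)}-\frac{x_B}{z(m)}\right].\ }
\label{main}
\end{equation}
{\it This state is unique, and it is an yrast state at a strict local minimum $l_n\in(n-1/2,n)$ of $E(l)$. There are no other metastable states, and $E(l)$ has no other local minima at $l>0$.}

Here $z$ is given by Eq.~(\ref{z}), and $t_n$ by setting Eq.~(\ref{kint}) equal to $n$. The bracket tends to zero as $m\to1$, and a vanishing supremum means $\gamma_n=\infty$. Keeping only $m=0$, where $z=1/4$ and $t_n=n^2$, reproduces Eq.~(\ref{landau}). The metastable state is uniform for $\gamma>\gamma_n^L$. For $\gamma_n<\gamma<\gamma_n^L$ it is the solitary wave of Eq.~(\ref{dens}).

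We also obtain the barrier that protects the current. By Eqs.~(\ref{bound}) and (\ref{slope}), any continuous path that lowers $l$ from $l_n$ to $n-p_2$ raises the energy per atom by at least
\begin{equation}
\Delta_n=2\int_{p_1}^{p_2}[\kappa(p)-n]\,dp>0 .
\end{equation}
By Eq.~(\ref{EF}), the path $\Psi_{n,p}$ attains this value.

{\it Effect of the population imbalance.}
Consider first $n=1$. If $\kappa_0\le1$, then $r_0\le3$. Since $x_Br_0<x_A$, inequality (\ref{tri}) fails, and $\kappa_{\rm cr}=\kappa_0$. The threshold of Ref.~\cite{S09} is therefore necessary as well as sufficient.

For $n\ge2$, we apply inequality (\ref{tri}) at $\gamma=\gamma_n^L$, where $r_0=4n^2-1$. A finite $\gamma_n^L$ is the true threshold if and only if
\begin{equation}
x_B\le\bar x_n=\frac{12n^2+1}{(4n^2-1)^3+12n^2+1}.
\end{equation}
This range is narrow: $\bar x_2=49/3424\approx0.014$, and $\bar x_n\simeq3/(16n^4)$ at large $n$.

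The bracket in Eq.~(\ref{main}) equals $(1-x_Bt_n/z)/(t_n-z)$. Hence $\gamma_n$ is finite exactly when
\begin{equation}
x_B<x_n^*=\sup_m\,(z/t_n),
\end{equation}
and $\gamma_n<\gamma_n^L$ throughout $\bar x_n<x_B<x_n^*$.

Choosing $m$ so that $a=n$, Eqs.~(\ref{z}) and (\ref{tn}) give $z\ge n/\pi$ and $t_n<2n^2$. This yields the explicit bound
\begin{equation}
\gamma_n<\frac{4n^2}{1-2\pi nx_B}\quad\text{for }x_B<\frac{1}{2\pi n}.
\label{simple}
\end{equation}
In the other direction, $z-a/\pi={\bf K}({\bf E}-1)/\pi^2$ is bounded. Equation (\ref{tn}) then gives $z/t_n\le1/[\pi(2n-1)]+O(n^{-2})$, uniformly in $m$. Therefore
\begin{equation}
x_n^*=\frac{1}{2\pi n}+O(n^{-2}).
\end{equation}
As $\gamma\to\infty$, the number of persistent currents in each direction is thus $1/(2\pi x_B)+O(1)$.

For example, at $x_B=1/16$ Eq.~(\ref{landau}) allows no current with $n=2$ at any coupling, whereas Eq.~(\ref{simple}) guarantees one at $\gamma=75$. At $x_B=0.01$ uniform currents stop at $n=4$, whereas Eq.~(\ref{simple}) gives currents up to $n=15$.

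The following estimate, which the proofs do not use, explains the factor $2\pi$. For $\gamma\to\infty$ and a narrow wave ($b\to0$), the branch reduces to $\kappa\simeq p+\sin(2\pi p)/(2\pi x_B)$. This has the form known for magnetic solitons, a sinusoidal velocity \cite{KIK} plus a backflow term on a ring \cite{Rabec}. The minority acts as a mobile weak link in the majority. It can remain at rest until the flow reaches the maximum of the sine.

{\it Beyond the mean-field approximation.}
The new minima also appear in the spectrum of $H$. Let $E_N(L)$ be its lowest eigenvalue at angular momentum $L$, and let $N\to\infty$ at fixed $x_B$ and $\gamma>\gamma_n$.

The product state built on $\Psi_{n,p_1}$ has mean energy $NE(l_n)+O(1)$, and its angular momentum has variance $O(N)$. Since $H\ge0$ conserves $L$, some sector with $|L-Nl_n|\le N^{3/4}$ has $E_N(L)\le NE(l_n)+o(N)$.

Conversely, take eigenstates with $L/N\to l$ and bounded energy per atom. The kinetic bound makes their one-body density matrices relatively compact in trace norm. The two-component quantum de Finetti theorem \cite{MNO} then states that, along a subsequence, all reduced density matrices converge in trace norm to those of a statistical mixture of normalized product states.

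Omitting single-particle angular momenta of modulus above $\Lambda$ changes $L/N$ by $O(1/\Lambda)$ in mean absolute value, and all moments of the truncated operator converge. Letting $\Lambda\to\infty$ shows that the mixture is supported on states with angular momentum $l$. Lower semicontinuity of the energy now gives $\liminf E_N(L)/N\ge E(l)\ge F(l)$.

In the window $n-p_2\le l\le n$, $F$ has its only minimum at $l_n$. The lowest level of $H$ in this window therefore has $L/N\to l_n$. It lies below the levels at both ends by at least a positive constant times $N$.

{\it Conclusions.}
For equal masses and couplings, Eq.~(\ref{main}) settles the mean-field problem of persistent currents in a binary mixture on a ring.

(i) Every metastable state is an yrast state. There is exactly one for each integer $1\le n<\kappa_{\rm cr}$, and its minority component is at rest.

(ii) The Landau criterion is exact for $n=1$. For $n\ge2$ and $x_B>\bar x_n$ it marks only a continuous change from a uniform current to one that passes through a stationary solitary wave.

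(iii) The tolerated admixture decreases as $1/n$ rather than $1/n^2$. At strong coupling and small $x_B$, most of the persistent currents are of the inhomogeneous kind.

Small relative changes of the masses or couplings change ${\cal E}$, and hence $E(l)$, by a factor uniformly close to one. Since the wells have finite depth, they survive such changes. The exact thresholds in that case, and the effect of a finite width of the ring, remain open. In an experiment, the new currents would appear as a circulating majority together with a localized minority cloud that does not move around the ring.

\begin{thebibliography}{99}
\bibitem{Bloch} F. Bloch, Phys. Rev. A {\bf 7}, 2187 (1973).
\bibitem{Beattie} S. Beattie, S. Moulder, R. J. Fletcher, and Z. Hadzibabic, Phys. Rev. Lett. {\bf 110}, 025301 (2013).
\bibitem{S09} J. Smyrnakis, S. Bargi, G. M. Kavoulakis, M. Magiropoulos, K. K\"arkk\"ainen, and S. M. Reimann, Phys. Rev. Lett. {\bf 103}, 100404 (2009); arXiv:0905.2832.
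\bibitem{AWZ} K. Anoshkin, Z. Wu, and E. Zaremba, Phys. Rev. A {\bf 88}, 013609 (2013).
\bibitem{WZ} Z. Wu and E. Zaremba, Phys. Rev. A {\bf 88}, 063640 (2013).
\bibitem{S14} J. Smyrnakis, M. Magiropoulos, N. K. Efremidis, and G. M. Kavoulakis, arXiv:1402.6086.
\bibitem{W15} Z. Wu {\it et al.}, Phys. Rev. A {\bf 92}, 033630 (2015).
\bibitem{Tang} H. Tang, G.-H. Huang, S. Zhang, Z. Wu, and E. Zaremba, arXiv:2512.16756.
\bibitem{PP} A. V. Porubov and D. F. Parker, Wave Motion {\bf 29}, 97 (1999).
\bibitem{S13} J. Smyrnakis, M. Magiropoulos, G. M. Kavoulakis, and A. D. Jackson, arXiv:1207.6489.
\bibitem{Pit} L. P. Pitaevskii, JETP Lett. {\bf 39}, 511 (1984).
\bibitem{BP} G. Baym and C. J. Pethick, Phys. Rev. A {\bf 86}, 023602 (2012).
\bibitem{MW} W. Magnus and S. Winkler, {\it Hill's Equation} (Interscience, New York, 1966).
\bibitem{MvM} H. P. McKean and P. van Moerbeke, Invent. Math. {\bf 30}, 217 (1975).
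\bibitem{Borg} G. Borg, Acta Math. {\bf 78}, 1 (1946).
\bibitem{Hoch} H. Hochstadt, Arch. Ration. Mech. Anal. {\bf 19}, 353 (1965).
\bibitem{KIK} A. M. Kosevich, B. A. Ivanov, and A. S. Kovalev, Phys. Rep. {\bf 194}, 117 (1990).
\bibitem{Rabec} F. Rabec {\it et al.}, arXiv:2412.04355.
\bibitem{MNO} A. Michelangeli, P. T. Nam, and A. Olgiati, Rev. Math. Phys. {\bf 31}, 1950005 (2019); arXiv:1803.05413.
\end{thebibliography}

\end{document}
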